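\documentclass[onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mcal}{\mathcal}
\newcommand{\msf}{\mathsf}
\newcommand{\Cap}{}
\renewcommand{\Cap}{}
\end{document}
```

```latex
\documentclass[onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mcal}{\mathcal}
\newcommand{\msf}{\mathsf}
\newcommand{\Ciid}{\mathsf{C}_{\rm cs,iid}}
\newcommand{\pnext}{.\text{nx}}
\newcommand{\pprev}{.\text{pr}}
\DeclareMathOperator{\mincut}{mincut}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Routing in Gaussian 1-2-1 Networks:\\ A Least-Squares Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a 1-2-1 network, a link is usable only while its two endpoints aim their beams at one another. Ezzeldin, Cardone, Fragouli and Caire showed that, with $N$ full-duplex relays, the approximate capacity of such a network is the value of a linear program over paths, and is attained with at most $2N+2$ paths. This paper gives a short proof of their theorem from first principles. An optimal routing and its beam schedule are obtained together, by minimizing one sum of squares. The proof uses no max-flow min-cut theorem, flow decomposition, edge coloring, Birkhoff--von Neumann decomposition or duality theorem, and it applies directly to real link capacities.
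\end{abstract}

\section{Introduction}
Millimeter wave nodes overcome path loss with narrow beams, so a multi-hop network must decide both where its data travels and when each pair of beams is aligned. The 1-2-1 model of~\cite{ECFC} isolates this coupling between routing and scheduling. The capacity of the model is within a constant of a max-min over schedules and cuts. The main theorem of~\cite{ECFC} states that, for Full-Duplex (FD) relays, this max-min equals a Linear Program (LP) over paths in which neither schedules nor cuts appear.

Our contribution is a simpler proof of that theorem. A routing demands some air time from each link, and a schedule supplies some. We fix the rate at the \emph{larger} of the two quantities to be compared, and choose the routing and the schedule that minimize the sum of the squared shortfalls. Comparing this pair with one path and one network state shows that the minimum is zero. The routing then certifies one inequality of the theorem, and the schedule certifies the other. We also prove the constant-gap bound and the bound on the number of paths, so that the route from the channel model to the routing guarantee is complete. The only result that we quote is the information-theoretic cut-set bound, which is needed for the constant gap alone.

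\smallskip
\noindent{\bf Related Work.}
The proof in~\cite[Sec.~IV, App.~E]{ECFC} passes through four intermediate programs. It invokes the max-flow min-cut theorem and the decomposition of flows into paths~\cite{FF}, approximates the capacities by rationals, and edge-colors a bipartite multigraph. The simplest earlier argument known to us replaces the last two steps with the Birkhoff--von Neumann decomposition, as in~\cite[App.~F]{ECFC}. The Half-Duplex (HD) analysis in~\cite{HD} follows the same plan with Edmonds' matching polytope. That argument is brief if its three classical theorems are quoted, but they carry its difficulty (see Remark~\ref{rem:contains}). Written in full, it builds a flow, decomposes the flow into paths, and decomposes the link times into matchings. Here a single minimization replaces the three constructions, and only two inequalities remain to be checked.

The devices that we combine are known. Step~1 of the proof is the nearest-point argument familiar from proofs of the separation theorem. It can also be read as a static form of the Universal Max-Weight policy of Sinha and Modiano~\cite{SM}, who, building on~\cite{TE}, derive shortest-path routing and max-weight scheduling from a quadratic function of virtual queues. Step~2 is the width--length inequality~\cite{Duffin,Lehman}, with its usual proof by distance levels. Step~3 constructs Egerv\'ary's dual variables~\cite{Egervary} from longest walks, as in Rockafellar's treatment of cyclic monotonicity~\cite{Rock}. What we add is the observation that these steps prove the theorem of~\cite{ECFC} directly, in both directions at once.

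\smallskip
\noindent{\bf Paper Organization.}
Section~\ref{sec:model} recalls the model and its approximate capacity. Section~\ref{sec:main} states the main theorem and bounds the number of paths. Section~\ref{sec:proof} gives the new proof, and the Appendix treats the constant gap.

\section{System Model and Capacity Formulation}
\label{sec:model}
We write $[m:n]=\{m,\dots,n\}$ and $z^+=\max\{z,0\}$. Inequalities between vectors hold entrywise.

Node $0$ is the source, node $N+1$ is the destination, and nodes $1,\dots,N$ are relays. In each channel use, every transmitter $i\in[0:N]$ aims at no more than one receiver $j\in[1:N+1]\setminus\{i\}$, and every receiver $j$ aims at no more than one transmitter $i\ne j$. An FD relay may use its two beams together, whereas an HD relay may use only one. We denote the choice of node $i$ by $S_i$ and the network state by $S=(S_0,\dots,S_{N+1})$.

A \emph{link} is a transmitter--receiver pair $e=(i,j)$, $i\neq j$, whose channel coefficient $h_{ji}$ is nonzero. We write $e\in s$ if $i$ and $j$ aim at each other in state $s$. Receiver $j$ observes
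\begin{align}
Y_j=Z_j+\sum_{i:\,(i,j)\in S}h_{ji}X_i ,
\end{align}
where the sum has at most one term, the noises $Z_j$ are i.i.d.\ $\mcal{CN}(0,1)$, and $\E|X_i|^2\le P$ with $P>0$. The capacity of the link $e=(i,j)$ is the positive real number $\ell_e=\ell_{j,i}=\log(1+P|h_{ji}|^2)$. Pairs with $h_{ji}=0$ contribute nothing to any cut or path rate, so nothing is lost by omitting them. In FD, a set of links can be active together exactly when its transmitters are distinct and its receivers are distinct.

A \emph{cut} is a set $\Omega$ with $0\in\Omega\subseteq[0:N]$, and $\delta(\Omega)$ is the set of links that leave it. A \emph{schedule} $\lambda$ is a probability distribution on the states. For a vector $t=(t_e)\geq 0$ of link times and a schedule $\lambda$, let
\begin{align}
\mincut(t)=\min_{\Omega}\sum_{e\in\delta(\Omega)}t_e\ell_e,
\qquad
b_e(\lambda)=\sum_{s\ni e}\lambda_s .
\end{align}
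Thus $b_e(\lambda)$ is the time that $\lambda$ supplies to $e$. The \emph{approximate capacity} is
\begin{align}
\Ciid=\max_{\lambda}\ \mincut(b(\lambda)).
\end{align}
The next result explains the name. Its proof is in the Appendix, and it is not used in Section~\ref{sec:proof}.

\begin{thm}[{\cite[Theorem~1]{ECFC}}]
\label{thm:gap}
The Shannon capacity $\msf{C}$ of the network satisfies
\begin{align}
\Ciid\le\msf{C}\le\Ciid+(N+1)\log {\rm e}+2\log(N+2)+N\log K,
\end{align}
where $K$, the number of states of a relay, is $(N+1)^2$ in FD and $2N+1$ in HD.
\end{thm}

\section{Main Results}
\label{sec:main}
The theorem for which we give a new proof reads as follows.

\begin{thm}[{\cite[Theorem~2]{ECFC}}]
\label{thm:main}
In every Gaussian FD 1-2-1 network with $N$ relays, $\Ciid$ equals the value $\msf{R}$ of the LP
\begin{align}
\begin{array}{lll}
{\rm P1:} & \msf{R}=\max\displaystyle\sum_{p\in\mcal{P}}x_p\msf{C}_p & \\
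&({\rm P1}a)\ \ x_p\ge0 & \forall p\in\mcal{P},\\
&({\rm P1}b)\ \displaystyle\sum_{p\in\mcal{P}_i}x_pf^p_{p\pnext(i),i}\le1 & \forall i\in[0:N],\\
&({\rm P1}c)\ \displaystyle\sum_{p\in\mcal{P}_i}x_pf^p_{i,p\pprev(i)}\le1 & \forall i\in[1:N+1],
\end{array}
\end{align}
where: (i) $\mcal{P}$ is the set of simple directed paths from $0$ to $N+1$, and $\mcal{P}_i$ consists of those that visit $i$; (ii) $p\pnext(i)$ and $p\pprev(i)$ are the successor and the predecessor of $i$ on $p$; (iii) $\msf{C}_p=\min_{e\in p}\ell_e$ and $f^p_{j,i}=\msf{C}_p/\ell_{j,i}$.
\end{thm}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

The weakest link $(i,j)$ of a path $p$ has $f^p_{j,i}=1$, so $({\rm P1}b)$ forces $x_p\le1$. In particular, the maximum in P1 is attained. The next lemma contains~\cite[Lemma~3]{ECFC}. Its proof is the same dimension count; noting one linear relation lowers $2N+2$ to $2N+1$.

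\begin{lem}
\label{lem:paths}
In a Gaussian FD 1-2-1 network, $\Ciid$ is achieved by routing on at most $k$ paths, and the best path has capacity at least $\Ciid/k$, where:
\begin{enumerate}[(L1)]
\item $k=2N+1$ for an arbitrary topology;
\item $k=2M+1$ for two layers of $M=N/2$ relays each.
\end{enumerate}
\end{lem}
\begin{proof}
{\bf Proof of L1:} Let $A_p$ be the column of coefficients of $x_p$ in the $2N+2$ constraints $({\rm P1}b)$ and $({\rm P1}c)$. Its entries in either group add up to $\sum_{(i,j)\in p}f^p_{j,i}$, so the columns span a space of dimension at most $k=2N+1$.

Take an optimal $x$ with the smallest support. If it uses more than $k$ paths, then $\sum_pz_pA_p=0$ for some $z\ne0$ supported on them, and we choose the sign of $z$ so that $\sum_pz_p\msf{C}_p\ge0$. The columns are nonnegative and nonzero, so $z$ has a negative entry. Moving $x$ along $z$ until a coordinate first vanishes gives an optimal point with smaller support, a contradiction. Hence $x$ uses at most $k$ paths, and $x_p\le1$ gives $\Ciid\le k\max_p\msf{C}_p$. Remark~\ref{rem:schedule} provides a schedule for $x$.

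{\bf Proof of L2:} In two layers, $({\rm P1}c)$ at a first-layer relay follows from $({\rm P1}b)$ at the source, and $({\rm P1}b)$ at a second-layer relay follows from $({\rm P1}c)$ at the destination. This leaves $2M+2$ constraints. Among them, the first-layer rows and the second-layer rows have the same sum, so the argument above applies with $k=2M+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Call a vector $t\ge0$ of link times \emph{admissible} if its entries add up to at most $1$ over the links leaving any node, and to at most $1$ over the links entering any node. A \emph{routing} is a vector $F=(F_p)_{p\in\mcal{P}}\ge0$. Its rate is $|F|=\sum_pF_p$, and it demands from link $e$ the time
\[
a_e(F)=\sum_{p\ni e}F_p/\ell_e .
\]
With $F_p=x_p\msf{C}_p$, the program P1 maximizes $|F|$ subject to $a(F)$ being admissible. A state uses each beam at most once, and every path leaves every cut. Therefore, for all $\lambda$ and $F$,
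\begin{align}
\label{eq:easy}
b(\lambda)\text{ is admissible},\qquad \mincut(a(F))\ge|F|.
\end{align}

Let $r=\max\{\Ciid,\msf{R}\}$. We may assume $r>0$. By~\eqref{eq:easy}, there is an admissible $t$ with $\mincut(t)\ge r$: take the supply of an optimal schedule if $r=\Ciid$, and the demand of an optimal routing otherwise. In particular $\mcal{P}\ne\emptyset$, since otherwise the nodes reachable from the source would form a cut with no outgoing link.

It suffices to find a routing $F$ and a schedule $\lambda$ with
\begin{align}
\label{eq:goal}
|F|=r,\qquad a(F)\le b(\lambda).
\end{align}
Indeed, by~\eqref{eq:easy}, $a(F)$ is then admissible and $\mincut(b(\lambda))\ge r$. Thus both $\msf{R}$ and $\Ciid$ are at least $r$, and so they are equal.

\smallskip
\noindent{\bf Step 1: Minimize the squared shortfall.}
On the compact convex set of pairs $(F,\lambda)$ with $|F|=r$, choose a minimizer of
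\[
\sum_ew_e^2,\qquad\text{where } w_e=\big(a_e(F)-b_e(\lambda)\big)^+ .
\]
Given a path $p$ and a state $s$, move from the minimizer towards the pair that sends the whole rate along $p$ and spends all the time in $s$. The directional derivative is nonnegative, and $(z^+)^2$ has derivative $2z^+$. Hence
\begin{align}
\label{eq:first}
\sum_ew_e^2=\sum_ew_e\big(a_e(F)-b_e(\lambda)\big)
\ \le\ r\sum_{e\in p}\frac{w_e}{\ell_e}-\sum_{e\in s}w_e .
\end{align}
Steps~2 and~3 choose $p$ and $s$ so that
\begin{align}
\label{eq:chain}
r\sum_{e\in p}\frac{w_e}{\ell_e}\ \le\ \sum_et_ew_e\ \le\ \sum_{e\in s}w_e .
\end{align}
Then~\eqref{eq:first} forces $w=0$, which is~\eqref{eq:goal}.

\smallskip
\noindent{\bf Step 2: Take a shortest path.}
Give link $e$ the length $w_e/\ell_e$. Let $d_i\in[0,\infty]$ be the distance from the source to node $i$, and let $p$ be a path of length $d_{N+1}$. For $0\le\theta<d_{N+1}$, the set $\Omega_\theta=\{i:d_i\le\theta\}$ is a cut. A link $e=(i,j)$ leaves it only if $d_i\le\theta<d_j\le d_i+w_e/\ell_e$, which confines $\theta$ to an interval of length at most $w_e/\ell_e$. Therefore
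\[
r\,d_{N+1}\le\int_0^{d_{N+1}}\sum_{e\in\delta(\Omega_\theta)}t_e\ell_e\;d\theta\le\sum_et_ew_e ,
\]
which is the first inequality in~\eqref{eq:chain}.

\smallskip
\noindent{\bf Step 3: Take a heaviest state.}
Write $w(i,j)=w_e$ if $e=(i,j)$ is a link, and $w(i,j)=0$ otherwise. Choose a bijection $\sigma:[1:N+1]\to[0:N]$ that maximizes $W=\sum_jw(\sigma(j),j)$. The links among the pairs $(\sigma(j),j)$ form an FD state $s$ with $\sum_{e\in s}w_e=W$.

In the complete directed graph on the receivers, give the arc $j\to k$ the gain $w(\sigma(j),k)-w(\sigma(j),j)$, which results from turning transmitter $\sigma(j)$ from $j$ to $k$. Turning the transmitters around a cycle gives another bijection, so no cycle has positive gain. Hence there is a largest gain $v_k$ among the walks that end at $k$. Appending an arc to a walk shows that
\[
v_k\ge v_j+w(\sigma(j),k)-w(\sigma(j),j)\qquad\text{for all } j,k .
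\]
Subtract a constant from $v$ so that $\min_kv_k=0$, and set $u_{\sigma(j)}=w(\sigma(j),j)-v_j$. The last inequality becomes $w(i,k)\le u_i+v_k$ for all $i$ and $k$. Taking $k$ with $v_k=0$ shows that $u\ge0$. Since $t$ is admissible and $u,v\ge0$,
\[
\sum_et_ew_e\le\sum_{e=(i,k)}t_e\,(u_i+v_k)\le\sum_iu_i+\sum_kv_k=W .
\]
This is the second inequality in~\eqref{eq:chain}, and Theorem~\ref{thm:main} is proved.\hfill$\square$

\begin{rem}
\label{rem:schedule}
Every routing $F$ that is feasible in P1 has a schedule. Hold $F$ fixed, put $t=a(F)$, and minimize over $\lambda$ alone in Step~1. Then~\eqref{eq:first} becomes $\sum_ew_e^2\le\sum_et_ew_e-\sum_{e\in s}w_e$, and Step~3 gives $w=0$, that is, $a(F)\le b(\lambda)$.
\end{rem}

\begin{rem}
\label{rem:contains}
Every proof needs some counterpart of Steps~2 and~3, because Theorem~\ref{thm:main} implies both of the following facts.

(i) \emph{Max-flow min-cut, in path form.} In a flow network with $m$ arcs of capacities $c_e>0$, replace each arc by three links in series, of capacities $L$, $c_e$, $L$, where $L=m\max_ec_e$. Let the new nodes hold their beams still, and let the old nodes aim uniformly at random along their links. Each of the three links then supports rate $c_e$, so $\Ciid$ is at least the original minimum cut. The theorem returns a path flow of at least that value within the capacities $c_e$.

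(ii) \emph{The Birkhoff--von Neumann theorem, in dual form.} Take a two-layer network with capacities $w_e$ between the layers and $\sum_ew_e$ on the outer links. The middle cut bounds $\Ciid$ by the weight of a heaviest matching. For any admissible $t$ on the middle links, sending $t_ew_e$ through each of them is feasible in P1. Hence some matching has weight at least $\sum_et_ew_e$.
\end{rem}

\appendix[Proof of Theorem~\ref{thm:gap}]

\noindent\underline{Lower bound.} Assume $\Ciid>0$. In FD, \eqref{eq:goal} gives a routing $F$ of rate $\Ciid$ and a schedule $\lambda$ with $a(F)\le b(\lambda)$. The same holds in HD. To see this, run Steps~1 and~2 over HD schedules, with $r=\Ciid$ and $t=b(\lambda^\star)$ for an optimal $\lambda^\star$. Step~3 is not needed, because $\sum_et_ew_e$ is the $\lambda^\star$-average of $\sum_{e\in s}w_e$.

Time-sharing the states according to $\lambda$ turns each link $e$ into a separate Gaussian channel that supports every rate below $b_e(\lambda)\ell_e$, and $b_e(\lambda)\ell_e\ge\sum_{p\ni e}F_p$. Splitting the message over the paths, and decoding and forwarding block by block, achieves every rate below $|F|=\Ciid$.

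\smallskip
\noindent\underline{Upper bound.} As in~\cite{Kramer,ECFC}, we treat $(S_i,X_i)$ as the input of node $i$, with $X_{N+1}=0$. The cut-set bound~\cite[Chs.~18--19]{EGK} states that
\[
\msf{C}\le\sup\ \min_\Omega\ I_\Omega,\qquad
I_\Omega=I(S_\Omega,X_\Omega;Y_{\Omega^c}\mid S_{\Omega^c},X_{\Omega^c}),
\]
where $\Omega^c=[0:N+1]\setminus\Omega$ and the supremum is over joint input distributions that meet the power constraints. Fix such a distribution. Let $\lambda$ be the law of $S$, and for $\lambda_s>0$ let $P_{i,s}=\E[|X_i|^2\mid S=s]$. Then
\begin{align*}
I_\Omega&\stackrel{(a)}{\le}H(S)+\sum_s\lambda_s\sum_{j\in\Omega^c}\big[h(Y_j\mid X_{\Omega^c},S=s)-h(Z_j)\big]\\
&\stackrel{(b)}{\le}H(S)+\sum_s\lambda_s\sum_{(i,j)\in s\cap\delta(\Omega)}\log\big(1+|h_{ji}|^2P_{i,s}\big)\\
&\stackrel{(c)}{\le}H(S)+\sum_s\lambda_s\sum_{(i,j)\in s\cap\delta(\Omega)}\Big(\ell_{j,i}+\frac{P_{i,s}}{P}\log{\rm e}\Big)\\
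&\stackrel{(d)}{\le}H(S)+\sum_{e\in\delta(\Omega)}b_e(\lambda)\ell_e+(N+1)\log{\rm e},
\end{align*}
where: $(a)$ uses the chain rule and the subadditivity of entropy; $(b)$ holds because the bracket vanishes unless $j$ has an active link from $\Omega$, in which case the Gaussian maximum-entropy bound applies; $(c)$ uses $1+|h_{ji}|^2P_{i,s}\le(1+|h_{ji}|^2P)(1+P_{i,s}/P)$ and $\log(1+z)\le z\log{\rm e}$; $(d)$ holds because each of the $N+1$ transmitters has at most one active link and $\sum_s\lambda_sP_{i,s}\le P$.

There are $(N+2)^2K^N$ states, so $H(S)\le2\log(N+2)+N\log K$. Minimizing over $\Omega$ and using $\mincut(b(\lambda))\le\Ciid$ completes the proof.\hfill$\square$

\begin{thebibliography}{11}
\bibitem{ECFC} Y.~H. Ezzeldin, M.~Cardone, C.~Fragouli, and G.~Caire, ``Gaussian 1-2-1 networks: Capacity results for mmWave communications,'' arXiv:1801.02553, 2018. Numbering and comparisons refer to this version.
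\bibitem{FF} L.~R. Ford and D.~R. Fulkerson, \emph{Flows in Networks}. Princeton Univ. Press, 1962.
\bibitem{HD} Y.~H. Ezzeldin, M.~Cardone, C.~Fragouli, and G.~Caire, ``Polynomial-time capacity calculation and scheduling for half-duplex 1-2-1 networks,'' in \emph{Proc. IEEE ISIT}, 2019, pp.~460--464; arXiv:1901.02933.
\bibitem{SM} A.~Sinha and E.~Modiano, ``Optimal control for generalized network-flow problems,'' arXiv:1611.08641, 2016.
\bibitem{TE} L.~Tassiulas and A.~Ephremides, ``Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks,'' \emph{IEEE Trans. Autom. Control}, vol.~37, pp.~1936--1948, 1992.
\bibitem{Duffin} R.~J. Duffin, ``The extremal length of a network,'' \emph{J. Math. Anal. Appl.}, vol.~5, pp.~200--215, 1962.
\bibitem{Lehman} A.~Lehman, ``On the width--length inequality,'' \emph{Math. Programming}, vol.~17, pp.~403--417, 1979.
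\bibitem{Egervary} J.~Egerv\'ary, ``Matrixok kombinatorius tulajdons\'agair\'ol,'' \emph{Mat. Fiz. Lapok}, vol.~38, pp.~16--28, 1931.
\bibitem{Rock} R.~T. Rockafellar, ``Characterization of the subdifferentials of convex functions,'' \emph{Pacific J. Math.}, vol.~17, pp.~497--510, 1966.
\bibitem{Kramer} G.~Kramer, ``Models and theory for relay channels with receive constraints,'' in \emph{Proc. 42nd Allerton Conf.}, 2004.
\bibitem{EGK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\end{thebibliography}
\end{document}
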